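\documentclass[amsmath,amssymb,aps,prx,onecolumn,notitlepage]{revtex4-1}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Am}{\mathcal{M}}

\begin{document}

\title{Exact quench dynamics and persistent oscillations in the folded XXZ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the quantum quench in the folded XXZ model for every translationally invariant pure product state. Apart from the two fully polarized ones, these states contain a finite density of both mobile particles and frozen domain walls. We express the time dependence of an arbitrary local observable as a finite sum of amplitudes of an auxiliary XX chain, and we prove convergence to an explicit steady state, with corrections of order $t^{-3/2}$. The steady state breaks the $U(1)$ symmetry of the Hamiltonian, and in a magnetic field it precesses forever. This proves the conjecture of Pozsgay et al.\ on persistent oscillations and gives all the amplitudes in closed form. For the state polarized in the $x$ direction the transverse magnetization tends to $5/18$ at zero field. We also prove that certain local observables oscillate forever in non-integrable deformations of the model, and for mixed initial states.
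\end{abstract}

\maketitle

\section{Introduction}

After a quantum quench, the local observables of an integrable spin chain are expected to settle to the values given by a Generalized Gibbs Ensemble (GGE) \cite{EF}. A continuous symmetry that is broken by the initial state is usually restored in this process. These expectations are hard to test against the microscopic dynamics, because the time evolution is known exactly in only a few interacting systems. Examples are the phase model \cite{qboson}, the Rule 54 automaton \cite{rule54} and the Hubbard model with infinite repulsion \cite{TCB}.

The folded XXZ model \cite{YLGI,ZF,ZBF,P} is a good place for such a test. It has mobile particles, and also domain walls which move only when a particle passes through them. Pozsgay, Gombor, Hutsalyuk, Jiang, Pristy\'ak and Vernier \cite{P} computed the time evolution of a three-site observable for an initial state without domain walls. They also considered the ferromagnetic state in the $x$ direction, which does contain domain walls, together with the operators
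\begin{equation}
D_k=\sigma^-_1\sigma^-_2\cdots\sigma^-_k .
\end{equation}
They conjectured that $\vev{D_k(t)}$ has a non-zero limit in zero magnetic field and oscillates forever in a non-zero field. No ensemble that commutes with the magnetization can describe this behaviour. Their evidence was a short-time simulation for $k=1$.

Let us summarize the later works that come closest to this problem. Borsi, Pristy\'ak and Pozsgay \cite{BPP} found matrix product symmetries which change the magnetization. They attributed the oscillations to these symmetries, and observed the effect numerically also in a non-integrable deformation. Local perturbations of frozen states were solved in \cite{jammed}. Ishiyama, Kurose, Fujimoto and Sasamoto \cite{IKFS} computed the spin current statistics at infinite temperature, using the factorization of that state into a static and a free fermionic part. Gopalakrishnan and Vasseur \cite{GV} studied the transverse autocorrelation function at infinite temperature. They identified the spin flips that only modify the frozen pattern as the source of its slow decay, and argued on physical grounds that flips which create a particle dephase exponentially. To our knowledge the conjecture has remained unproven, and no amplitude has been computed.

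In this paper we solve the quench from an arbitrary tilted ferromagnet, for all local observables. The time dependence is given by Eq.~\eqref{master} and the long time limit by Eqs.~\eqref{Rinf} and \eqref{limit}. For the initial state of the conjecture and a magnetic field $h$ the result is
\begin{equation}
\label{intro}
\vev{D_k(t)}=\frac{2(k+4)}{27}\left(\frac38\right)^k e^{ikht}+O(t^{-3/2}),\qquad k=1,2,\dots
\end{equation}
Conservation laws alone do not give this. A spin flip can also change the length of the auxiliary free fermion chain, and such terms have to be controlled. We prove that they decay exponentially, by bounding overlaps between states on chains of different lengths. In the last two Sections before the Conclusions we treat the non-integrable deformations and the XXZ chain at large anisotropy.

\section{The Model}

The Hamiltonian is $H=Q_4+hQ_1+\mu Q_2$, where, in the normalization of \cite{P},
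\begin{equation}
Q_4=-\frac14\sum_j(1+\sigma^z_j\sigma^z_{j+3})(\sigma^+_{j+1}\sigma^-_{j+2}+\sigma^-_{j+1}\sigma^+_{j+2}),\qquad
Q_1=\sum_j\frac{1-\sigma^z_j}{2},\qquad
Q_2=\sum_j\frac{1-\sigma^z_j\sigma^z_{j+1}}{2}.
\end{equation}
On an open chain we keep all terms that fit. The three operators commute. The initial state is
\begin{equation}
\label{psi0}
\ket{\Psi_0}=\bigotimes_j\left(\sqrt{a_\up}\ket{\up}+\sqrt{a_\dn}\ket{\dn}\right),\qquad a_\up+a_\dn=1,\qquad q=a_\up a_\dn\in(0,1/4].
\end{equation}
Up to a rotation around the $z$ axis this covers all translationally invariant pure product states, except the two eigenstates with $q=0$. The $x$-polarized state has $q=1/4$.

We write $\vev{\Ob(t)}$ for the mean value of $e^{iHt}\Ob e^{-iHt}$ in the infinite volume limit at fixed $t$. We use the Lieb-Robinson bound \cite{LR,NSY} in the following form. Suppose that the interactions have bounded range and norm, possibly with time dependence. Modifying them at distances at least $d$ from a local operator changes the evolved operator by at most $Ce^{-d}$ in norm. The constant $C$ depends only on $t$, on the operator and on these bounds.

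For a word $w=w_1\dots w_\ell$ of spins we define $P(w)=\prod_j a_{w_j}$. If $w$ and $w'$ have the same length, the same first spin and the same last spin, then we define the operator
\begin{equation}
E(w',w)=\ket{w'}\bra{w}
\end{equation}
on $\ell$ consecutive sites. Every local observable is a finite linear combination of such operators, as can be seen by adding one site at each end of its support. The parameters $h$ and $\mu$ only multiply $\vev{E(w',w)(t)}$ by $e^{i\Omega t}$, with
\begin{equation}
\Omega=h\,[Q_1(w')-Q_1(w)]+\mu\,[Q_2(w')-Q_2(w)].
\end{equation}
Therefore we can set $h=\mu=0$ in the derivations.

\section{Separation of particles and domain walls}
\label{sec:code}

\subsection{Basis states}

We use a symmetric form of the known mapping to the Maassarani-Mathieu chain \cite{MM,P,BPP}, which goes back to the irreducible strings of \cite{MBD}. Mark each bond of a word $w$ by $\circ$ if its two spins are equal and by $\bullet$ otherwise. The resulting bond word has the form
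\begin{equation}
b(w)=\bullet^{g_0}\circ\bullet^{g_1}\circ\dots\circ\bullet^{g_K},\qquad g_l=2n_l+\epsilon_l,\qquad \epsilon_l\in\{0,1\}.
\end{equation}
The $K$ symbols $\circ$ cut $w$ into $K+1$ alternating blocks. We define the \emph{particle word} and the \emph{pattern} by
\begin{equation}
u(w)=1^{n_0}\,0\,1^{n_1}\,0\dots0\,1^{n_K},\qquad s(w)=(s_0,s_1,\dots,s_{K+1}).
\end{equation}
Here $s_0$ and $s_{K+1}$ are the first and last spins of $w$, and $s_l$ is the common value of the two spins at the $l$-th $\circ$. For example, $w=\,\up\dn\up\up\dn\dn$ has $u=100$ and $s=(\up,\up,\dn,\dn)$.

Block $l$ starts with $s_l$ and ends with $s_{l+1}$, so $\epsilon_l=1$ exactly if $s_l\ne s_{l+1}$. Hence $w\mapsto(u,s)$ is a bijection onto the pairs in which $u$ is any binary word, possibly empty, and $s$ is any sequence of $K+2$ spins, with $K$ the number of zeros of $u$. If $N$ is the number of ones, then multiplying the weights of the blocks gives
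\begin{equation}
\label{weight}
P(w)=q^N\prod_{l=0}^K T_{s_ls_{l+1}},\qquad T=\begin{pmatrix}a_\up&q\\ q&a_\dn\end{pmatrix}.
\end{equation}

The non-zero matrix elements of $Q_4$ are the moves $\circ\bullet\bullet\leftrightarrow\bullet\bullet\circ$, with amplitude $-1/2$. A move transfers one unit of $n_l$ to a neighbouring block and leaves the pattern unchanged. Thus on an open chain $Q_4$ acts only on the particle word. If this word has length $M$, the action is
\begin{equation}
H_{\rm XX}=-\frac12\sum_{y=1}^{M-1}\big(\ket{01}\bra{10}+\ket{10}\bra{01}\big)_{y,y+1}.
\end{equation}

\subsection{Local operators}

The mapping is non-local, but translationally invariant sums of local operators have a simple image. Consider an occurrence of $w$ inside a configuration $\sigma$ of an open chain. We call it \emph{aligned} if the run of $\bullet$'s immediately to its left and the run immediately to its right both have even length, possibly zero.

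Even runs do not change the parities $\epsilon_l$ of the two outermost blocks of $w$. Hence for an aligned occurrence
\begin{equation}
\label{split}
u(\sigma)=u_1\,u(w)\,u_2,\qquad s(\sigma)=s^{(1)}\,s(w)\,s^{(2)},
\end{equation}
where the length of $s^{(i)}$ equals the number of zeros of $u_i$. Conversely, each decomposition \eqref{split} comes from exactly one aligned occurrence. It begins $2n$ sites after the start of the block that contains the end of $u_1$, where $n$ is the number of trailing ones of $u_1$.

Let $\Al(w',w)$ be the operator that replaces $w$ by $w'$, summed over the aligned occurrences. In \eqref{split} it replaces $u(w)$ by $u(w')$ and $s(w)$ by $s(w')$, and it changes nothing else.

For $\alpha,\beta\in\{0,1\}$ let $w^{\alpha\beta}$ be the extension of $w$ with bond word $\bullet^\alpha\, b(w)\,\bullet^\beta$. An occurrence of $w$ whose adjacent runs have parities $\alpha$ and $\beta$ is the same thing as an aligned occurrence of $w^{\alpha\beta}$. Summing $E(w',w)$ over its positions $j$ we obtain the exact identity
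\begin{equation}
\label{four}
\sum_jE_j(w',w)=\sum_{\alpha,\beta=0,1}\Al(w'^{\alpha\beta},w^{\alpha\beta}).
\end{equation}

\section{Solvable Quench Dynamics}
\label{sec:quench}

\subsection{The result}

On the auxiliary chain we consider the states
\begin{equation}
\ket{\Phi^M_t}=e^{-iH_{\rm XX}t}\left(\sqrt{1-\nu}\ket0+\sqrt\nu\ket1\right)^{\otimes M},\qquad 0<\nu<1.
\end{equation}
For binary words $u,u'$ with lengths $m,m'$ and with $N,N'$ ones we define
\begin{equation}
\label{Mdef}
\Am^{M_1,M_2}_t(u',u)=\big\langle\Phi_t^{M_1+m'+M_2}\big|\ \mathbf 1^{\otimes M_1}\otimes\ket{u'}\bra{u}\otimes\mathbf 1^{\otimes M_2}\ \big|\Phi_t^{M_1+m+M_2}\big\rangle .
\end{equation}
Its modulus is at most 1. At $t=0$ it is a positive number $\Am_0$ that does not depend on $M_1,M_2$.

The two chains in \eqref{Mdef} can have different lengths. Nevertheless we can regard the window as a single site with Hilbert space $\mathbb C^{2^m}\oplus\mathbb C^{2^{m'}}$, and take the direct sum of the two Hamiltonians. This sum has finite range, and $\ket{u'}\bra{u}$ becomes a local operator. By the Lieb-Robinson bound, \eqref{Mdef} converges as $M_1,M_2\to\infty$, uniformly in $\nu$. The limit is therefore continuous in $\nu$. We define
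\begin{equation}
R_t(u',u)=\lim_{M_1,M_2\to\infty}\frac{\Am^{M_1,M_2}_t(u',u)}{\Am_0(u',u)}\qquad\text{at }\nu=q.
\end{equation}

We claim that for all $t$
\begin{equation}
\label{master}
\vev{E(w',w)(t)}=e^{i\Omega t}\sqrt{P(w)P(w')}\sum_{\alpha,\beta=0,1}\pi^\alpha_{w_1}\pi^\beta_{w_\ell}\;R_t\big(u(w'^{\alpha\beta}),u(w^{\alpha\beta})\big),
\end{equation}
with
\begin{equation}
\pi^0_s=\frac{a_s}{1-q},\qquad \pi^1_s=\frac{a_{\bar s}^2}{1-q},
\end{equation}
where $\bar s$ is the spin opposite to $s$. The number $\pi^\alpha_s$ is the probability in the initial state that the run of $\bullet$'s next to a given spin $s$ has parity $\alpha$. Indeed, the lengths $2n$ and $2n+1$ have probabilities $q^na_s$ and $q^na_{\bar s}^2$.

\subsection{Derivation}

At a fixed volume $L$ the particle word and the pattern are tied together by the length constraint. We remove this constraint by summing over $L$.

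For $0<\zeta<1$ let $T^\zeta$ be the matrix $T$ with $a_s$ replaced by $\zeta a_s$ and $q$ by $\zeta^2q$. Let $\lambda$ be its largest eigenvalue and $v$ the positive eigenvector with $v_\up+v_\dn=1$. At $\zeta=1$ we have $\lambda=1-q$ and $v_s=a_s$, and $\lambda$ increases with $\zeta$. We put
\begin{equation}
\Lambda=\lambda+\zeta^2q<1,\qquad \nu=\zeta^2q/\Lambda,
\end{equation}
so that $\Lambda\to1$ and $\nu\to q$ as $\zeta\to1$. In the direct sum of the open chains of all lengths we define
\begin{equation}
\ket\Xi=\sum_{L\ge1}\ \sum_{\sigma_1\dots\sigma_L}\sqrt{v_{\sigma_1}v_{\sigma_L}\,\zeta^LP(\sigma)}\;\ket\sigma .
\end{equation}
The matrices of the operators $\Al$ are non-negative with norm at most $L$ in volume $L$, so all sums below converge absolutely.

First we compute in the spin language. For $L\ge2$ the component of length $L$ is a product state which differs from \eqref{psi0} only on the two end sites. Its squared norm is $\zeta^L(v\cdot a)^2$. By the Lieb-Robinson bound, the normalized mean value of $\sum_jE_j(t)$ in this component is $L\vev{E(t)}+O(1)$, uniformly in $\zeta$. Hence
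\begin{equation}
\label{side1}
\lim_{\zeta\to1}(1-\zeta)^2\bra\Xi\sum_jE_j(t)\ket\Xi=(a\cdot a)^2\vev{E(t)}.
\end{equation}
The run lengths have exponential tails, so at $t=0$ the same argument applies to each term of \eqref{four}:
\begin{equation}
\label{side2}
\lim_{\zeta\to1}(1-\zeta)^2\bra\Xi\Al(w'^{\alpha\beta},w^{\alpha\beta})\ket\Xi=(a\cdot a)^2\sqrt{P(w)P(w')}\;\pi^\alpha_{w_1}\pi^\beta_{w_\ell}.
\end{equation}

Next we compute in the separated variables. The time evolution conserves $M$, $K$ and the pattern. From \eqref{weight} we get
\begin{equation}
\bra{u,s}e^{-iQ_4t}\ket\Xi=\left[\Lambda^M\lambda^{-K}\,v_{s_0}v_{s_{K+1}}\prod_{l=0}^KT^\zeta_{s_ls_{l+1}}\right]^{1/2}\big\langle u\big|\Phi^M_t\big\rangle .
\end{equation}
Take any aligned operator $\Al$, which replaces the particle word $u$ by $u'$, and insert the decomposition \eqref{split}. The outer patterns $s^{(i)}$ are the same in the bra and in the ket, so their weights appear without the square root.

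If $u_i$ has $K_i$ zeros, then the sum over $s^{(i)}$ applies $(T^\zeta)^{K_i}$ to $v$. It gives $\lambda^{K_i}$ times a component of $v$ that is fixed by $\Al$. This cancels the factor $\lambda^{-K_i}$, so nothing depends on the number of zeros outside the window any more. The sums over $u_1,u_2$ with lengths $M_1,M_2$ now produce \eqref{Mdef}:
\begin{equation}
\bra\Xi\Al(t)\ket\Xi=C_\zeta\sum_{M_1,M_2\ge0}\Lambda^{M_1+M_2}\Am_t^{M_1,M_2}(u',u),
\end{equation}
where $C_\zeta>0$ does not depend on $t$. Dividing by the value at $t=0$ we find
\begin{equation}
\label{side3}
\frac{\bra\Xi\Al(t)\ket\Xi}{\bra\Xi\Al\ket\Xi}=(1-\Lambda)^2\sum_{M_1,M_2\ge0}\Lambda^{M_1+M_2}\frac{\Am_t^{M_1,M_2}(u',u)}{\Am_0(u',u)}\ \xrightarrow[\zeta\to1]{}\ R_t(u',u).
\end{equation}
The limit holds because the geometric weights sum to 1 and move to infinity in both variables, while \eqref{Mdef} is bounded and converges uniformly in $\nu$. Eqs.~\eqref{four}, \eqref{side1}, \eqref{side2} and \eqref{side3} together give \eqref{master}.

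\section{The long time limit}
\label{sec:long}

There are three classes of amplitudes. We show that they behave as follows:
\begin{equation}
\label{classes}
R_t(u',u)=
\begin{cases}
R_\infty(u',u)+O(t^{-3}) & \text{if } m=m',\ N=N',\\
O(t^{-3/2}) & \text{if } m=m' \text{ and } N-N' \text{ is even and non-zero},\\
O(e^{-\gamma t})\ \text{with some }\gamma>0 & \text{if } m\ne m' \text{ or } N-N' \text{ is odd}.
\end{cases}
\end{equation}
Throughout this Section $\nu=q$ and $\kappa=1-2q$.

\subsection{Free fermions}

Let $c_y=\prod_{y'<y}(-1)^{n_{y'}}\ket0\bra1_y$ be the Jordan-Wigner fermions, with $n_y=\ket1\bra1_y$. A computation on two sites shows that $\ket{\Phi^M_0}$ is annihilated by the $M-1$ independent operators
\begin{equation}
\label{dy}
d_y=(1-q)(c_y-c_{y+1})-q(c^\dagger_y+c^\dagger_{y+1}),\qquad y=1,\dots,M-1 .
\end{equation}
Their common kernel is spanned by one even and one odd Gaussian state. Therefore the even component of $\ket{\Phi_0^M}$ is Gaussian, a fact also used in \cite{AMC}. For local even operators its mean values differ from those of $\ket{\Phi^M_0}$ by $O(\kappa^M)$. Thus Wick's theorem holds for even operators in infinite volume, and it is preserved by the quadratic evolution.

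In the initial product state, $\langle c_y^\dagger c_{y+r}\rangle=\langle c^\dagger_yc^\dagger_{y+r}\rangle=q(1-q)\kappa^{r-1}$ for $r\ge1$. The one-particle energy is $-\cos p$. Hence the normal correlator is constant in time,
\begin{equation}
G(r)=\langle c_y^\dagger c_{y+r}\rangle,\qquad G(0)=q,\qquad G(r)=q(1-q)\kappa^{|r|-1}\quad(r\ne0),
\end{equation}
while the anomalous one is
\begin{equation}
\label{F}
F_t(r)=\langle c_y^\dagger c^\dagger_{y+r}\rangle_t=\int_{-\pi}^\pi\frac{dp}{2\pi}e^{-2it\cos p}f(p)\sin(pr),\qquad
f(p)=\frac{2q(1-q)\sin p}{1-2\kappa\cos p+\kappa^2}.
\end{equation}
The function $f(p)\sin(pr)$ is smooth and vanishes quadratically at the stationary points $p=0,\pi$. Therefore $F_t(r)=O(t^{-3/2})$ for fixed $r$.

If $m=m'$ and $N-N'$ is even, then $\ket{u'}\bra u$ is, up to sign, a product of an even number of fermion operators. In this case $R_t$ is given for all times by a finite Pfaffian built from $G$, $F_t$ and $F_t^*$. If $N\ne N'$, each term of the Wick expansion contains at least one anomalous factor. If $N=N'$, the factors $F_t$ and $F_t^*$ occur in pairs. This proves the first two lines of \eqref{classes}, with $R_\infty$ obtained by setting $F_t=0$.

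\subsection{Stationary amplitudes}

Let $C_{yy'}=\delta_{yy'}-G(y-y')$ for $y,y'=1,\dots,m$. The number conserving Gaussian state with correlator $G$ has the reduced density matrix \cite{Peschel}
\begin{equation}
\bra u\varrho\ket{u'}=\det C\ \det_{1\le i,j\le N}\big[(C^{-1}-\mathbf 1)_{y_iy'_j}\big],
\end{equation}
where $y_1<\dots<y_N$ and $y_1'<\dots<y'_N$ are the positions of the ones in $u$ and $u'$.

We can invert $C$ explicitly. Let $U$ be the matrix with $U_{yy}=1$, $U_{y+1,y}=-\kappa$ and all other entries zero. Then $UCU^T=(1-q)^2\Theta$, where $\Theta$ is tridiagonal, with diagonal $(\frac1{1-q},2,\dots,2)$ and off-diagonal entries $-1$. The leading minors of $\Theta$ and its inverse are
\begin{equation}
\theta_y=\frac{1+(y-1)q}{1-q},\qquad (\Theta^{-1})_{yy'}=\frac{\theta_{y-1}\,(m+1-y')}{\theta_m}\quad(y\le y').
\end{equation}
It follows that $\det C=(1-q)^{2m}\theta_m$. From $C^{-1}=(1-q)^{-2}U^T\Theta^{-1}U$ we get $C^{-1}-\mathbf 1=q(1-q)^{-2}B$, where $B$ is symmetric and
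\begin{equation}
B_{yy'}=\frac{[1+2q(y-1)]\,[1+2q(m-y')]}{1+(m-1)q}-q\,\delta_{yy'}\qquad(y\le y').
\end{equation}
Dividing by $\Am_0=q^N(1-q)^{m-N}$ we obtain
\begin{equation}
\label{Rinf}
R_\infty(u',u)=(1-q)^{m-N-1}\,[1+(m-1)q]\ \det_{1\le i,j\le N}B_{y_iy'_j}\qquad\text{for } m=m',\ N=N'.
\end{equation}
In all other cases we define $R_\infty=0$.

\subsection{Volume changing and parity changing amplitudes}

In the third class of \eqref{classes} Wick's theorem does not give a finite expression. The special case $m=m'=1$ is an order parameter, and its exponential decay is familiar from the Ising chain \cite{CEF}. We prove a bound that covers the whole class. The idea is that the window shifts the pair correlations across it, or reverses their sign, and the number of affected pairs grows linearly in time.

Fix $t$, let $n=M_1+M_2$ be large, and write $\ket\Phi=\ket{\Phi_t^{n+m}}$. Contracting the window with $\bra u$ turns $\ket\Phi$ into a vector $\ket\chi$ on the $n$ outer sites, with norm at most 1. Define $\ket{\chi'}$ in the same way from $u'$. Then \eqref{Mdef} equals $\langle\chi'|\chi\rangle$.

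Let $\mathcal L$ be the span of the $2n$ operators $c_y,c_y^\dagger$ of the outer chain, with the inner product $(X,Y)=\{X^\dagger,Y\}$. We embed it into the operators of the long chain by
\begin{equation}
\hat c_y=c_y\quad(y\le M_1),\qquad \hat c_y=(-1)^Nc_{y+m}\quad(y>M_1),
\end{equation}
and likewise for the adjoints. The sign accounts for the Jordan-Wigner string, so that $X\bra u=\bra u\hat X$ for $X\in\mathcal L$. We define an operator $\Gamma$ on $\mathcal L$ by
\begin{equation}
(X,\Gamma Y)=\bra\Phi\hat X^\dagger\hat Y\ket\Phi .
\end{equation}
It satisfies $0\le\Gamma\le1$. Let $\Gamma'$ be the corresponding operator for $u'$.

\emph{Reduction to Gaussian states.} The time evolved operators \eqref{dy} are linear in the fermions, annihilate $\ket\Phi$, and span a space of dimension $n+m-1$. Requiring the $2m$ coefficients inside the window to vanish leaves a subspace $V\subset\mathcal L$ with $\dim V\ge n-m-1$. Its elements annihilate $\ket\chi$. They also anticommute, because their anticommutators are scalars that annihilate $\ket\Phi$.

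An orthonormal basis of $V$ can thus be completed to a canonical set of $n$ annihilation operators. In the associated Fock basis, $\ket\chi$ is a combination of at most $2^{m+1}$ vectors $\ket{\chi_i}$. Each of them is a pure Gaussian state annihilated by $V$, and the moduli of the coefficients sum to at most $2^{(m+1)/2}$.

Let $\Gamma_i$ be the covariance projector of $\ket{\chi_i}$, defined by $(X,\Gamma_iY)=\bra{\chi_i}X^\dagger Y\ket{\chi_i}$. Both $\Gamma$ and $\Gamma_i$ vanish on $V$ and act as the identity on the orthogonal subspace $V^\dagger$. Their difference has operator norm at most 1 and rank at most $2m+2$. In the Hilbert-Schmidt norm this gives
\begin{equation}
\|\Gamma_i-\Gamma\|_2\le\sqrt{2m+2}.
\end{equation}
The same construction applies to $\ket{\chi'}$.

\emph{Overlaps.} Two pure Gaussian states of equal parity, with Majorana covariance matrices $W_1,W_2$, have squared overlap $|\mathrm{Pf}\,\frac12(W_1+W_2)|$ \cite{BG}. In our notation this reads $|\langle\chi'_j|\chi_i\rangle|^4=|\det(\Gamma_i+\Gamma'_j-1)|$. For projectors we have $(\Gamma_i+\Gamma_j'-1)^2=1-(\Gamma_i-\Gamma_j')^2$, and therefore
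\begin{equation}
|\langle\chi'_j|\chi_i\rangle|\le\exp\left(-\tfrac18\|\Gamma_i-\Gamma'_j\|_2^2\right).
\end{equation}
For opposite parities the overlap is zero and this inequality is trivial. Summing over $i,j$ we find
\begin{equation}
\label{overlap}
|\langle\chi'|\chi\rangle|\le2^{(m+m'+2)/2}\exp\left[-\tfrac18\left(\|\Gamma-\Gamma'\|_2-\sqrt{2m+2}-\sqrt{2m'+2}\right)_+^2\right],
\end{equation}
where $x_+=\max(x,0)$.

\emph{Growth of the distance.} In $\|\Gamma-\Gamma'\|_2^2$ we keep only the anomalous entries that connect the two sides of the window. There are $r$ pairs of sites with $y\le M_1<y'$ and $y'-y=r$, and each pair gives four entries of equal modulus. Taking $M_1,M_2\to\infty$ at fixed $t$, Fatou's lemma gives
\begin{equation}
\label{HS}
\liminf\|\Gamma-\Gamma'\|_2^2\ge4\sum_{r\ge1}r\,|g_t(r)|^2,\qquad g_t(r)=(-1)^NF_t(r+m)-(-1)^{N'}F_t(r+m').
\end{equation}
By \eqref{F},
\begin{equation}
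g_t(r)=\int_{-\pi}^\pi\frac{dp}{2\pi}e^{ipr-2it\cos p}\,\tilde g(p),\qquad \tilde g(p)=-if(p)\left[(-1)^Ne^{ipm}-(-1)^{N'}e^{ipm'}\right].
\end{equation}
Parseval's identity and dominated convergence show that for real $\xi$
\begin{equation}
\sum_{r\in\mathbb Z}e^{i\xi r/t}|g_t(r)|^2\ \xrightarrow[t\to\infty]{}\ \int_{-\pi}^\pi\frac{dp}{2\pi}e^{-2i\xi\sin p}\,|\tilde g(p)|^2 .
\end{equation}
Thus the distribution of $r/t$ with weights $|g_t(r)|^2$ converges weakly to that of $-2\sin p$ with weight $|\tilde g|^2dp/2\pi$. The function $x_+$ is continuous and non-negative, and $|\tilde g|$ is even, so
\begin{equation}
\liminf_{t\to\infty}\frac1t\sum_{r\ge1}r\,|g_t(r)|^2\ge2\gamma_0,\qquad
\gamma_0=\int_0^\pi\frac{dp}{2\pi}\,\sin p\;f(p)^2\left|1-(-1)^{N-N'}e^{i(m-m')p}\right|^2 .
\end{equation}
The constant $\gamma_0$ is positive exactly if $m\ne m'$ or $N-N'$ is odd. Together with \eqref{overlap} and \eqref{HS}, this proves the third line of \eqref{classes} for every $\gamma<\gamma_0$.

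\subsection{The steady state}

Let $\omega_\infty(E(w',w))$ be the right hand side of \eqref{master} with $R_t$ replaced by $R_\infty$ and with the phase omitted. A term survives only if $w$ and $w'$ have the same number of $\circ$'s. Then $Q_2(w)=Q_2(w')$, and $\mu$ drops out of $\Omega$. We have proven that for every local observable
\begin{equation}
\label{limit}
\vev{\Ob(t)}=\omega_\infty\!\left(e^{ihQ_1t}\,\Ob\,e^{-ihQ_1t}\right)+O(t^{-3/2}),
\end{equation}
uniformly in $h$ and $\mu$. If $\Ob$ commutes with $Q_2$, then the second class of \eqref{classes} does not occur and the error is $O(t^{-3})$.

The particles relax to the GGE of the XX chain, while the pattern keeps its initial coherence. The magnetization depends only on the pattern, so $\omega_\infty$ need not be invariant under rotations around the $z$ axis. We now show that it is not.

\section{Persistent oscillations}

\subsection{Proof of the conjecture}

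The operator $D_k$ is the sum of $E(s\dn^k\!s',\,s\up^k\!s')$ over the two neighbouring spins $s,s'$. If $s=s'$, the number of $\circ$'s changes and the term does not contribute to $\omega_\infty$. The two terms with $s\ne s'$ are mirror images of each other and give equal contributions.

For $s=\,\up$ and $s'=\,\dn$ the bond word changes as $\circ^k\bullet\to\bullet\,\circ^k$, and $\sqrt{P(w)P(w')}=q^{k/2+1}$. The particle words in \eqref{master} are $u=0^k1^\beta$ and $u'=1^\alpha0^k$, so only $\alpha=\beta$ survives. Eq.~\eqref{Rinf} gives
\begin{equation}
R_\infty(0^k,0^k)=(1-q)^{k-1}[1+(k-1)q],\qquad R_\infty(10^k,0^k1)=(1-q)^{k-1}.
\end{equation}
The corresponding weights are $\pi^0_\up\pi^0_\dn=q/(1-q)^2$ and $\pi^1_\up\pi^1_\dn=q^2/(1-q)^2$. Altogether
\begin{equation}
\label{Dk}
\vev{D_k(t)}=2\,q^{k/2+2}\,(1-q)^{k-3}\,(1+kq)\;e^{ikht}+O(t^{-3/2}).
\end{equation}
The amplitude is positive for all $k$, all tilting angles with $q>0$, and all $\mu$. At $q=1/4$ we obtain \eqref{intro}, which proves the conjecture of \cite{P}.

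For $k=1$ and $q=1/4$ the amplitude is $\frac5{36}=\frac19+\frac1{36}$. The first term comes from flips that act only on the pattern, and it equals the weight of these flips found in \cite{GV}. The second term comes from flips that also make a particle hop. It is proportional to the kinetic energy, and it would vanish at infinite temperature.

\subsection{Finite time formulas}

The simplest time dependent amplitude is $\phi(t)=R_t(11,00)=F_t(1)/[q(1-q)]$. We expand $f(p)=2q(1-q)\sum_{r\ge1}\kappa^{r-1}\sin(rp)$ and apply the stationary phase method to \eqref{F}. This gives
\begin{equation}
\phi(t)=\sum_{r\ge1}(-i\kappa)^{r-1}\frac{rJ_r(2t)}{t}
=\frac{1}{8\sqrt\pi\,t^{3/2}}\left[\frac{e^{-i(2t-3\pi/4)}}{q^2}+\frac{e^{i(2t-3\pi/4)}}{(1-q)^2}\right]+O(t^{-5/2}),
\end{equation}
where $J_r$ are the Bessel functions.

For $k=1$ the two surviving amplitudes $R_t(0,0)$ and $R_t(10,01)$ are identically 1. The flip $\up\up\up\,\to\,\up\dn\up$ gives $R_t(11,00)$ for $\alpha=\beta=1$ and $R_t(1,00)$ otherwise. The flip $\dn\up\dn\,\to\,\dn\dn\dn$ gives the complex conjugates. Collecting the terms of \eqref{master} we find
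\begin{equation}
\vev{\sigma^-(t)}=\frac{q^{5/2}\,e^{iht}}{(1-q)^2}\left[2+2q+a_\dn^2\,e^{2i\mu t}\phi(t)+a_\up^2\,e^{-2i\mu t}\phi(t)^*\right]+O(e^{-\gamma t}).
\end{equation}
For the $x$-polarized state at $h=\mu=0$ the complete expression is
\begin{equation}
\label{sx}
\vev{\sigma^x(t)}=\frac5{18}+\frac1{18}\,\mathrm{Re}\big[\phi(t)+4R_t(10,0)+8R_t(1,00)\big]
=\frac5{18}+\frac{10}{81\sqrt\pi}\,\frac{\cos(2t-3\pi/4)}{t^{3/2}}+O(t^{-5/2}).
\end{equation}
In particular, the exponent in \eqref{limit} is optimal.

As a check, we can expand \eqref{Mdef} to second order in $t$. The real parts of the three amplitudes in \eqref{sx} start as $1-\frac58t^2$, $1-\frac9{32}t^2$ and $1-\frac{11}{32}t^2$. This gives $\vev{\sigma^x(t)}=1-t^2/4+\dots$, in agreement with the double commutator $[Q_4,[Q_4,\sigma^x]]$ evaluated directly in the spin chain.

Finally we consider the emptiness formation probability $\mathbb E_\ell=E(\up^\ell,\up^\ell)$, which was computed in \cite{P} for $\ell=3$ and a state without domain walls. For $\ell\ge2$ all four particle words are $0^{\ell-1}$, so $\vev{\mathbb E_\ell(t)}=a_\up^\ell R_t(0^{\ell-1},0^{\ell-1})$. Wick's theorem and \eqref{Rinf} give
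\begin{equation}
\vev{\mathbb E_3(t)}=a_\up^3\left[1-q^2+q^2|\phi(t)|^2\right],\qquad
\omega_\infty(\mathbb E_\ell)=a_\up^\ell\,(1-q)^{\ell-2}\,[1+(\ell-2)q].
\end{equation}

\section{Non-integrable deformations}

Let $\Pi^\pm_{i,j}=(1\pm\sigma^z_i\sigma^z_j)/2$. We now add to $H$ the two interactions considered in \cite{BPP}, with arbitrary real couplings:
\begin{equation}
\label{deform}
H'=H+\eta_1\sum_j\Pi^+_{j,j+3}\Pi^-_{j+1,j+2}+\eta_2\sum_j\Pi^+_{j,j+5}\Pi^-_{j+1,j+2}\Pi^-_{j+2,j+3}\Pi^-_{j+3,j+4}.
\end{equation}
The first term preserves integrability \cite{PGH} and the second one breaks it \cite{BPP}. The first sum counts the bond words $\circ\bullet\bullet$ and $\bullet\bullet\circ$, that is, the subwords $01$ and $10$ of $u$. The second sum counts $\circ\,\bullet^4$ and $\bullet^4\circ$, that is, the subwords $011$ and $110$.

Section~\ref{sec:quench} used only that the auxiliary Hamiltonian acts on $u$ alone, conserves $N$, and is a sum of translates of one local term. Thus \eqref{master} also holds for $H'$, with $R_t$ computed in the interacting auxiliary chain.

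\subsection{Tilted ferromagnets}

Consider the five-site operator that shifts an isolated domain wall,
\begin{equation}
S=\ket{\up\up\dn\dn\dn}\bra{\up\up\up\dn\dn}.
\end{equation}
All the particle words in \eqref{master} are $000$, so $\vev{S(t)}=e^{iht}q^{5/2}R_t(000,000)$. The auxiliary chain has particle density $q$ at all times. Hence three given sites are empty with probability at least $1-3q>0$. It follows that $e^{-iht}\vev{S(t)}$ is real, and
\begin{equation}
\label{bound}
e^{-iht}\vev{S(t)}\ \ge\ \frac{q^{5/2}(1-3q)}{(1-q)^3}\qquad\text{for all } t,\ \eta_1,\ \eta_2,\ \mu .
\end{equation}
For the $x$-polarized state the initial value is $1/32$, and the amplitude never falls below $1/54$.

\subsection{General initial states}

The aligned operator $\Al=\Al(\up\dn\dn,\,\up\up\dn)$ has $u=u'=0$. It acts only on the pattern, where it flips $s_l$ if $(s_{l-1},s_l,s_{l+1})=(\up,\up,\dn)$. These are the pattern changing flips of \cite{GV}. On an open chain $\Al(t)=e^{iht}\Al$, so $\Al$ is an extensive dynamical symmetry in the sense of \cite{MBJ}.

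To obtain a local observable we truncate it. Let $S^{n,n'}$ be the operator that acts on the bond word as
\begin{equation}
\circ\,\bullet^{2n}\circ\bullet^{2n'+1}\circ\ \longrightarrow\ \circ\,\bullet^{2n+1}\circ\bullet^{2n'}\circ ,
\end{equation}
provided that the first spin is $\up$. It is $\sigma^-$ on one site, which we place at the origin, times a diagonal projector on other sites. Note that $S^{0,0}=S$. For an integer $d\ge1$ we put $S_d=\sum_{0\le n,n'<d}S^{n,n'}$.

The difference between $\Al$ and the sum of the translates of $S_d$ involves only those $\circ$'s that are adjacent to an end block or to a block with $n_l\ge d$. A configuration of length $L$ has at most $L/d+2$ such $\circ$'s, and the flip does not change the $n_l$. The row and column sums of the difference, and hence its norm, are therefore at most $L/d+2$.

Now let $\omega$ be any translationally invariant state. We restrict it to $L$ sites, use this estimate at times $0$ and $t$, and divide by $L$. The Lieb-Robinson bound allows us to take $L\to\infty$, and we get
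\begin{equation}
\label{general}
\left|\omega(S_d(t))-e^{iht}\,\omega(S_d)\right|\le\frac2d\qquad\text{for all } t .
\end{equation}
Thus $S_d$ never decays if $|\omega(S_d)|>2/d$.

As an example, let $\omega$ be a product of identical one-site density matrices with $\omega(\sigma^-)\ne0$. Each $\omega(S^{n,n'})$ is then a positive multiple of $\omega(\sigma^-)$, so $|\omega(S_d)|\ge|\omega(S)|>0$, and the condition holds for large $d$. Every homogeneous product state with a transverse polarization, pure or mixed, therefore shows persistent oscillations under \eqref{deform} when $h\ne0$.

\section{Relation to the XXZ spin chain}

Quenches from tilted ferromagnets in the XXZ chain were studied in \cite{FCEC}. Our solution determines their behaviour at large anisotropy. Consider
\begin{equation}
H_\Delta=-\frac14\sum_j\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\,\sigma^z_j\sigma^z_{j+1}\right).
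\end{equation}
The last term equals $\mu Q_2$ up to a constant, with $\mu=\Delta/2$. In the interaction picture with respect to this term, the Hamiltonian is $Q_4$ plus terms that oscillate with frequencies proportional to $\Delta$ \cite{ZF}.

In a finite volume the oscillating terms drop out of the Dyson series as $\Delta\to\infty$, by the Riemann-Lebesgue lemma. The interaction picture Hamiltonian consists of four-site terms with norms bounded uniformly in $\Delta$. The Lieb-Robinson bound thus extends the conclusion to local observables in infinite volume. At fixed $t$, the difference between the XXZ mean value and the folded one with $h=0$ and $\mu=\Delta/2$ tends to zero. Since \eqref{limit} is uniform in $\mu$, we obtain
\begin{equation}
\lim_{t\to\infty}\ \limsup_{\Delta\to\infty}\ \big|\vev{\Ob(t)}_\Delta-\omega_\infty(\Ob)\big|=0
\end{equation}
for every local $\Ob$. Hence $\omega_\infty$ is the exact prethermal state of the XXZ chain in this order of limits, and $5/18$ is the height of the plateau of $\vev{\sigma^x}$ for the $x$-polarized state.

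\section{Conclusions}

We treated quenches in the folded XXZ model with finite densities of particles and domain walls. We obtained a) the formula \eqref{master} for all local observables and all tilted ferromagnets; b) a proof of relaxation to an explicit steady state, with the optimal power of $t$; c) a proof of the conjecture of \cite{P}, with the amplitudes \eqref{Dk}; d) the bounds \eqref{bound} and \eqref{general}, which establish persistent oscillations without integrability and for mixed states.

Several questions remain. The amplitudes in the third class of \eqref{classes} were bounded, but not evaluated in closed form, and we do not claim that $\gamma_0$ is their exact decay rate. It is natural to look for Fredholm Pfaffian representations for them.

In the non-integrable models our proof applies to $S$ and $S_d$. It does not cover the observable $\sigma^x$ simulated in \cite{BPP}, because this would require control of the volume changing amplitudes in an interacting auxiliary chain.

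Finally, for general initial states the particles and the pattern are correlated. Eq.~\eqref{general} still shows that the symmetry is not restored whenever $|\omega(S_d)|>2/d$ for some $d$, but convergence to a steady state is open in that generality.

\end{document}
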